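\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}
\title[Optimal Hardy Inequalities for All Powers of the Laplacian]
{Optimal Hardy Inequalities for All Powers of the Laplacian on the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit optimal Hardy weights for every power $\D^\s$, $\s>0$, of the Laplacian on the integers, under the smallest possible number of vanishing conditions. We find the sharp constants, including those of the logarithmic inequalities at half-integer $\s$. For $\s<1/2$, we also diagonalize $\D^\s$ relative to the optimal weight of Ciaurri and Roncal.
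\end{abstract}
\maketitle

\section{Introduction}

Hardy's inequality bounds the discrete Laplacian from below by the weight $1/(4x^2)$ on functions which vanish at the origin. The constant is sharp, but the weight can be enlarged to an \emph{optimal} one \cite{KPPHardy}. For the fractional Laplacian $\D^\s$ on $\Z$ with $0<\s<1/2$, no vanishing condition is needed. In this range Ciaurri/Roncal \cite{CR18} found an explicit Hardy weight $w_\s$, and Keller/Nietschmann \cite{KN} proved that it is optimal.

In this paper, we remove the restriction on $\s$. We show that an inequality
\[ \langle \D^\s\ph,\ph\rangle\ge\langle w\ph,\ph\rangle \]
with a non-trivial $w\geq 0$ holds for the functions vanishing at $m$ given points if and only if $m>\s-1/2$. For any such number of consecutive points, we give an optimal weight. It satisfies
\[ w(x)\sim \frac{(1-|\sin\pi\s|)\,\G(\s+\frac12)^2}{\pi\,|x|^{2\s}}
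\qquad\mbox{or}\qquad
w(x)\sim\frac{\pi\,\G(\s+\frac12)^2}{8\,|x|^{2\s}\log^2|x|}, \]
where the second case occurs for $\s\in\frac12+\N_0$. The proof rests on an identity which diagonalizes the energy and a weight at the same time. An identity of this kind also holds for $w_\s$. It shows that $w_\s^{-1}\D^\s$ has purely absolutely continuous spectrum $[1,\infty)$.

In the continuum, the sharp constants for power weights are obtained from the Mellin transform, see Herbst \cite{H77} and, for all non-critical orders, Yafaev \cite{Y99}. The notion of an optimal weight is due to Devyver/Fraas/Pinchover \cite{DFP14}, who also studied the spectrum of the weighted operator for second order equations.

In the discrete setting, Hake/Keller/Pogorzelski extended \cite{KN} to $\Z^d$ for $\s\le1$, $\s<d/2$, and to general graphs \cite{HKP1,HKP2,HKP3}. Nonlinear versions are found in \cite{BGKS,FN}. For $1/2\le\s\le1$, the construction of \cite{HKP3} gives critical weights in our situation, but its criterion for null-criticality fails for recurrent graphs with a killing term. Closest to our work are results on the half-line. Optimal weights for the odd functions on $\Z$ were found by Das/de la Fuente-Fern\'andez \cite{DF} for $\s\le1$ and by \v{S}tampach/Waclawek \cite{SW2} for $\s<3/2$. For functions supported on a half-line, \cite{SW1} gives an optimal weight for every $\s>0$, with constant $\G(\s+\frac12)^2/\pi$. If $\s$ is an integer, our problem splits into two half-line problems, so that optimal weights and the constant are known from \cite{HY,SW1}. For all other $\s$ the two half-lines interact. This interaction causes the factor $1-|\sin\pi\s|$ and the logarithm.

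The paper is organized as follows. Section~\ref{s:setup} contains the definitions and the main results. In Section~\ref{s:identities} we derive the identities, and in Section~\ref{s:optimality} we use them to prove optimality.

\section{Set-Up and Main Results}\label{s:setup}

We first fix the operator and the notion of optimality. Then we define the weights and state the results.

All functions on $\Z$ are real-valued, and $1_x$ is the indicator function of $\{x\}$. Let $\D f(x)=2f(x)-f(x+1)-f(x-1)$ on $\ell^2(\Z)$ and let $\s>0$. With $\hat\ph(z)=\sum_x\ph(x)z^x$ and $z=e^{i\theta}$, the form of the bounded operator $\D^\s$ is
\[ Q(\ph)=\langle\D^\s\ph,\ph\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}|1-z|^{2\s}|\hat\ph(z)|^2\d\theta . \]
We recall Cauchy's beta integral: for $p,r\ge0$ and $n\in\Z$,
\begin{equation}\label{e:cauchy}
\frac1{2\pi}\int_{-\pi}^{\pi}(1-z)^p(1-\bar z)^r z^n\d\theta=\frac{(-1)^n\,\G(p+r+1)}{\G(p+1+n)\G(r+1-n)} .
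\end{equation}
In particular, $\D^\s1_0(x)=O(|x|^{-1-2\s})$.

Let $K\subseteq\Z$ be finite and $X=\Z\setminus K$. A non-trivial $w:X\to[0,\infty)$ is a \emph{Hardy weight} on $X$ if
\[ (Q-w)(\ph):=Q(\ph)-\sum_X w\ph^2\ge0,\qquad \ph\in C_c(X). \]
It is \emph{critical} if no other Hardy weight dominates it. For $w>0$, a \emph{minimizer} is a non-zero limit in $\ell^2(X,w)$ of functions $\ph_n\in C_c(X)$ with $(Q-w)(\ph_n)\to0$. A critical weight without a minimizer is called \emph{null-critical} or \emph{optimal}. For graph Laplacians, this agrees with the definition via the Agmon ground state used in \cite{KN}, cf.\ \cite[Theorem~6.2]{KPP20}. The present form is meaningful also for $\s>1$, where $\D^\s$ is not a graph Laplacian.

The optimal weights below satisfy $1/w(x)=O(|x|^{2\s+1})$. Hence $w^{-1}\D^\s$ is a symmetric operator on $C_c(X)\subseteq\ell^2(X,w)$, and we denote its Friedrichs extension by $L_w$. If $w$ is optimal, then $1$ is the bottom of the spectrum of $L_w$ and not an eigenvalue. It follows that $w$ is \emph{optimal near infinity}: if $Q\ge(1+\lambda)w$ on $C_c(X\setminus F)$ for a finite set $F$, then $\lambda\le0$. Indeed, by the min-max principle, the spectrum of $L_w$ below $1+\lambda$ consists of at most $|F|$ eigenvalues.

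Next, we define the weights. Throughout, $a=\s+\frac12$ and
\begin{gather*}
M_\pm(t)=\frac{|\G(a+it)|^2}{\pi}(\cosh\pi t\mp\sin\pi\s),\qquad M=\min\{M_+,M_-\},\\
c_\s=M(0)=\frac{(1-|\sin\pi\s|)\,\G(\s+\frac12)^2}{\pi}.
\end{gather*}
For a parameter $b>0$, $k\in\N_0$ and $t>0$, let
\begin{gather*}
W(k)=\frac{k!\,\G(k+b+\frac12)}{\G(k+\s+1)\G(k+a+b)},\qquad
P_k(t)=\sum_{j=0}^k(-1)^j\binom kj\frac{(a+it)_j(a-it)_j}{(\s+1)_j(a+b)_j},\\
\d\rho(t)=\frac1{2\pi}\left|\frac{\G(a+it)\G(\frac12+it)\G(b+it)}{\G(\s+1)\G(a+b)\G(2it)}\right|^2\d t ,
\end{gather*}
where $(x)_j=x(x+1)\cdots(x+j-1)$. The $P_k$ are continuous dual Hahn polynomials in $t^2$, and $W(k)=k^{-2\s}(1+O(1/k))$.

Now let $m\in\N_0$ with $m>\s-\frac12$, and set
\[ K_m=\{-m,\dots,-1\},\qquad K_0=\emptyset,\qquad b=m+\tfrac12-\s . \]
For $\s\notin\frac12+\N_0$, we define on $\N_0$
\begin{equation}\label{e:w1}
w=c_\s W+\omega1_0,\qquad \omega=W(0)^2\Big(\int\frac{\d\rho}{M-c_\s}\Big)^{-1}.
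\end{equation}
For $\s\in\frac12+\N_0$, we have $c_\s=0$ and define instead
\begin{equation}\label{e:w2}
w(k)=W(k)\frac{\int P_k\Phi\d\rho}{\int P_k\Phi M^{-1}\d\rho},\qquad \Phi(t)=\int_0^{1/2}\be^{1/2}|\G(\be+it)|^2\d\be .
\end{equation}
In both cases, we extend $w$ to $\Z\setminus K_m$ by $w(-m-1-k)=w(k)$.

\begin{thm}\label{t:main}
Let $\s>0$.
\begin{itemize}
\item[(a)] For finite $K\subseteq\Z$, there is a Hardy weight of $\D^\s$ on $\Z\setminus K$ if and only if $|K|>\s-\frac12$.
\item[(b)] For every $m>\s-\frac12$, the function $w$ is a strictly positive optimal Hardy weight of $\D^\s$ on $\Z\setminus K_m$. As $|x|\to\infty$,
\[ w(x)=\begin{cases}
\dfrac{c_\s}{|x|^{2\s}}\big(1+O(|x|^{-1})\big), &\s\notin\frac12+\N_0,\\[3mm]
\dfrac{\pi\,\G(\s+\frac12)^2}{8|x|^{2\s}\log^2|x|}\big(1+O((\log|x|)^{-1/2})\big), &\s\in\frac12+\N_0.
\end{cases} \]
\end{itemize}
\end{thm}

By optimality near infinity, both leading constants are sharp. For the pure power of the distance to the center of $K_m$, the constant $c_\s$ is valid on the whole of $\Z\setminus K_m$.

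\begin{thm}\label{t:power}
Let $\s>0$ and $m>\s-\frac12$. Then $c_\s$ is the largest constant such that
\[ \langle\D^\s\ph,\ph\rangle\ge c_\s\sum_{x\in\Z\setminus K_m}\frac{\ph(x)^2}{|x+\frac{m+1}2|^{2\s}},\qquad \ph\in C_c(\Z\setminus K_m). \]
\end{thm}

The third result concerns the weights of \cite{CR18,KN} on $X=\Z$. For $0<\s<\al<1/2$, these are
\begin{gather*}
w_{\s,\al}(x)=\Psi(\al)\frac{\G(|x|+\al-\s)\G(|x|+1-\al)}{\G(|x|+\al)\G(|x|+1+\s-\al)},\\
\Psi(\al)=4^\s\frac{\G(\al)\G(\frac12+\s-\al)}{\G(\al-\s)\G(\frac12-\al)}.
\end{gather*}
Put $\al_0=(1+2\s)/4$. Then $\Psi(\al_0)=c_\s$, and the weight shown to be optimal in \cite{KN} is $w_\s=w_{\s,\al_0}$. For $\al<\al_0$, the function $\psi_\al(x)=\G(|x|+\al)/\G(|x|+1-\al)$ is a minimizer for $w_{\s,\al}$ by \cite[Proposition~4 and Theorem~5]{KN}.

\begin{thm}\label{t:spec}
Let $0<\s<\al<1/2$. The operator $L_{w_{\s,\al}}$ is unitarily equivalent to the direct sum of the multiplications by $M_+/\Psi(\al)$ and $M_-/\Psi(\al)$ on $L^2(0,\infty)$ and, if $\al<\al_0$, a simple eigenvalue $1$. In particular:
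\begin{itemize}
\item[(a)] The spectrum of $L_{w_\s}$ is $[1,\infty)$ and purely absolutely continuous. Its multiplicity is one below $(1+\sin\pi\s)/(1-\sin\pi\s)$ and two above.
\item[(b)] For $\al<\al_0$ and $\ph\in C_c(\Z)$,
\[ (Q-w_{\s,\al})(\ph)\ge\Big(\frac{c_\s}{\Psi(\al)}-1\Big)\min_{\lambda\in\R}\sum_{\Z}w_{\s,\al}(\ph-\lambda\psi_\al)^2, \]
and the constant is positive and sharp.
\end{itemize}
\end{thm}

We briefly explain the strategy. The ground state transform used in \cite{CR18,KN} requires non-positive off-diagonal entries, which $\D^\s$ does not have for $\s>1$. Instead, we expand in the polynomials $P_k$. This turns $W$ into $1$ and $Q$ into the multipliers $M_\pm$, which are the Mellin symbols of the continuum problem \cite{Y99}. Multiplication by $t^2$ becomes a Jacobi matrix $J$ whose off-diagonal entries are negative. The function $1/M$ is built from resolvents of $J$, and this restores positivity for all $\s$.

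Two ingredients come from the theory of special functions. Identity \eqref{e:H} below is, in other notation, the diagonalization of weighted Hankel matrices by Kalvoda/\v{S}\v{t}ov\'i\v{c}ek \cite{KS}. The map from Jacobi to Wilson polynomials in Proposition~\ref{p:CR} goes back to Koornwinder \cite{Ko}. We include the short proofs in the form we need.

\section{Two Families of Hardy Identities}\label{s:identities}

In this section, we diagonalize $Q$ relative to $W$ and relative to $w_{\s,\al}$. We start with the facts we quote, see \cite{W80} and \cite[Sections~9.1 and~9.3]{KLS}.

For $n\in\{3,4\}$ and positive parameters, consider on $(0,\infty)$ the measure
\[ \d\mu_{a_1,\dots,a_n}(t)=\frac{1}{2\pi|\G(2it)|^2}\prod_{j=1}^n|\G(a_j+it)|^2\d t. \]
Its total mass is given by the de Branges--Wilson integral
\begin{equation}\label{e:wilson}
\int\d\mu_{a_1,a_2,a_3}=\prod_{j<l}\G(a_j+a_l),\qquad
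\int\d\mu_{a_1,\dots,a_4}=\frac{\prod_{j<l}\G(a_j+a_l)}{\G(a_1+\dots+a_4)} .
\end{equation}
Multiplying the measure by $(a_1+it)_j(a_1-it)_j$ replaces $a_1$ by $a_1+j$. The polynomials $P_k$ satisfy
\begin{gather}
\int P_kP_l\d\rho=W(k)\delta_{kl},\label{e:orth}\\
t^2P_k=-A_kP_{k+1}+(A_k+B_k-a^2)P_k-B_kP_{k-1}\label{e:rec}
\end{gather}
with $A_k=(k+\s+1)(k+a+b)$ and $B_k=k(k+b-\frac12)$.

All measures in this paper are carried by $t^2\ge-1$ and have an exponential moment in $\sqrt{t^2+1}$. Polynomials are dense in $L^2$ of any measure on $\R$ with an exponential moment. By symmetrization, the polynomials in $t^2$ are therefore dense in all $L^2$ spaces which occur below.

The reflection and duplication formulas for $\G$ give
\begin{equation}\label{e:Mgamma}
M_\pm(t)=4^\s\left|\frac{\G((r+\s+it)/2)}{\G((r-\s+it)/2)}\right|^2,\qquad r=1\mp\tfrac12 .
\end{equation}
We combine this with $|\G(x)/\G(x+iy)|^2=\prod_{l\ge0}(1+y^2/(x+l)^2)$. For $\s\notin\frac12+\N_0$, the result is
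\begin{equation}\label{e:prod}
M_\pm(t)=M_\pm(0)\prod_{l\ge0}\frac{1+t^2/x_l^2}{1+t^2/y_l^2},\qquad 0<x_l=|2l+r-\s|<y_l=2l+r+\s.
\end{equation}
So for these $\s$, the functions $M_\pm$ are strictly increasing and $M-c_\s\asymp t^2$ near $0$. Here $\asymp$ denotes two-sided bounds with positive constants. For all $\s$, we have $M_\pm(t)\sim t^{2\s}$ as $t\to\infty$, and the density of $\rho$ is $\asymp t^2$ near $0$.

For $u\in C_c(\N_0)$, define
\[ Uu=\sum_ku(k)P_k,\qquad H_b(u)=\frac1\pi\int_0^1\hat u(s)^2(1-s)^{2\s}s^{b-1/2}\d s. \]
By \eqref{e:orth}, $U$ extends to a unitary operator $\ell^2(\N_0,W)\to L^2(\rho)$. Its inverse is
\[ F^\vee(k)=\frac1{W(k)}\int FP_k\d\rho , \]
and we use this notation whenever the integrals converge.

\begin{pro}\label{p:id}
Let $\s,b>0$ and $u\in C_c(\N_0)$. Then
\begin{align}
Q(u)&=\frac1\pi\int|\G(a+it)|^2\cosh(\pi t)(Uu)^2\d\rho,\label{e:T}\\
H_b(u)&=\frac1\pi\int|\G(a+it)|^2(Uu)^2\d\rho.\label{e:H}
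\end{align}
If $b=m+\frac12-\s$ and $u^*(x)=u(-m-1-x)$, then $\langle\D^\s u,u^*\rangle=-\sin(\pi\s)H_b(u)$.
\end{pro}

\begin{proof}
It suffices to compare the bilinear forms on the basis $(v_j)$ of $C_c(\N_0)$ given by $\hat v_j=(1-z)^j$. Since $1_k=\sum_j(-1)^j\binom kjv_j$, the definition of $P_k$ shows
\begin{equation}\label{e:Uv}
Uv_j=\frac{N_0}{N_j}(a+it)_j(a-it)_j,\qquad N_j=\G(\s+1+j)\G(a+b+j).
\end{equation}
Note that $\rho=N_0^{-2}\mu_{a,1/2,b}$ and $\cosh(\pi t)/\pi=|\G(\frac12+it)|^{-2}$. Hence, by \eqref{e:wilson}, the right hand side of \eqref{e:T} takes on $(v_j,v_l)$ the value
\[ \frac1{N_jN_l}\int\d\mu_{a+j,a+l,b}=\frac{\G(2\s+1+j+l)}{\G(\s+1+j)\G(\s+1+l)}. \]
This equals $\langle\D^\s v_j,v_l\rangle$ by \eqref{e:cauchy}. In the same way, the right hand side of \eqref{e:H} takes the value
\[ \frac1{\pi N_jN_l}\int\d\mu_{a+j,a+l,1/2,b}=\frac1\pi B(2\s+1+j+l,b+\tfrac12)=H_b(v_j,v_l), \]
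where $B$ is the Beta function. Finally, \eqref{e:cauchy} with $(p,r,n)=(\s+j+l,\s,m+1)$ yields
\[ \langle\D^\s v_j,v_l^*\rangle=\frac{(-1)^{m+1}\G(2\s+1+j+l)}{\G(\s+m+2+j+l)\G(\s-m)}=-\sin(\pi\s)H_b(v_j,v_l), \]
because $1/\G(\s-m)=(-1)^m\sin(\pi\s)\G(b+\frac12)/\pi$.
\end{proof}

This reduces the problem on $\Z\setminus K_m$ to the form
\begin{equation}\label{e:q}
q(u)=Q(u)-|\sin\pi\s|H_b(u)=\int M(Uu)^2\d\rho,\qquad u\in C_c(\N_0).
\end{equation}
Hardy weights, criticality, minimizers and optimality are defined for $q$ on $\N_0$ as they are for $Q$ on $X$.

\begin{pro}\label{p:red}
Let $b=m+\frac12-\s>0$. If $w>0$ is a Hardy weight for $q$, then its symmetric extension is a Hardy weight on $\Z\setminus K_m$. If $w$ is optimal, so is the extension.
\end{pro}

\begin{proof}
Choose $\eps\in\{\pm1\}$ with $\eps\sin\pi\s=|\sin\pi\s|$. Every $\ph\in C_c(\Z\setminus K_m)$ can be written as $\ph=2^{-1/2}(u+\eps u^*+v-\eps v^*)$ with $u,v\in C_c(\N_0)$. Since $\D^\s$ commutes with the reflection, Proposition~\ref{p:id} gives
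\[ (Q-w)(\ph)=(q-w)(u)+(q-w)(v)+2|\sin\pi\s|H_b(v). \]
All three terms are non-negative, so the extension is a Hardy weight. Moreover, a minimizer for $Q$ produces one for $q$ from $u$ or from $v$. If $w'\ge w$ is a Hardy weight on $\Z\setminus K_m$, then taking $v=0$ shows that $(w'+w'^*)/2$ is a Hardy weight for $q$. If $w$ is critical for $q$, this forces $w'=w$.
\end{proof}

We turn to the weights $w_{\s,\al}$. Let $\nu=0$ for even and $\nu=1$ for odd functions on $\Z$, and put $\delta=\al-\al_0$,
\[ (a_1,a_2,a_3,a_4)=\Big(\frac{1+2\s}4+\frac\nu2,\ \frac{1-2\s}4+\frac\nu2,\ \frac12-\delta+\frac\nu2,\ \delta+\frac\nu2\Big). \]
Then $a_1+a_2=a_3+a_4=\nu+\frac12$ and $|\delta|<(1-2\s)/4$. All parameters are positive, except that $a_4\le0$ if $\nu=0$ and $\al\le\al_0$.

The second formula in \eqref{e:wilson} and the orthogonality of the Wilson polynomials remain true for $a_4=0$ by continuity. For $a_4<0$, they hold if one adds to $\mu_{a_1,\dots,a_4}$ an atom at $t=ia_4$ of mass
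\[ \frac1{\G(-2a_4)}\prod_{j=1}^3\G(a_j+a_4)\G(a_j-a_4), \]
see \cite[(9.1.3)]{KLS}. We include this atom in the measure. At the atom, we read $|\G(x+it)|^2$ as $\G(x+it)\G(x-it)$, so the rule for raising a parameter stays valid.

\begin{pro}\label{p:CR}
Let $0<\s<\al<1/2$ and $\mu=\mu_{a_1,\dots,a_4}$. There is a linear bijection $V$ from the functions of parity $\nu$ in $C_c(\Z)$ onto the polynomials in $t^2$ such that
\[ \sum_\Z w_{\s,\al}\ph^2=\Psi(\al)\int(V\ph)^2\d\mu,\qquad Q(\ph)=\int M_\pm(2t)(V\ph)^2\d\mu, \]
where the sign is $(-1)^\nu$.
\end{pro}

\begin{proof}
Write $\hat\ph=(z-\bar z)^\nu p(s)$ with $s=\sin^2(\theta/2)$ and a polynomial $p$. With $\d\tau=(s(1-s))^{\nu-1/2}\d s$ on $(0,1)$, we have
\[ \|\ph\|^2=\frac{16^\nu}\pi\int p^2\d\tau,\qquad Q(\ph)=\frac{16^\nu}\pi\int(4s)^\s p^2\d\tau . \]
Define a linear map $T$ on polynomials by
\[ Ts^j=\frac{(a_1+it)_j(a_1-it)_j}{\G(a_1+a_3+j)\G(a_1+a_4+j)}, \]
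and let $V\ph=4^\nu\pi^{-1/2}Tp$. By \eqref{e:wilson},
\[ \int Ts^j\,Ts^l\d\mu_{a_1,a_1,a_3,a_4}=B(2a_1+j+l,a_3+a_4)=\int s^{\s+j+l}\d\tau . \]
By \eqref{e:Mgamma}, $4^\s\mu_{a_1,a_1,a_3,a_4}=M_\pm(2t)\mu$. This proves the formula for $Q$.

The Chebyshev polynomial $r_n(s)={}_2F_1(-n,n+2\nu;\nu+\frac12;s)$ corresponds to a function $\ph$ supported on $\{\pm(n+\nu)\}$. Its image is the Wilson polynomial
\[ Tr_n=\frac1{\G(a_1+a_3)\G(a_1+a_4)}\,{}_4F_3\left(\begin{matrix}-n,\ n+2\nu,\ a_1+it,\ a_1-it\\ a_1+a_2,\ a_1+a_3,\ a_1+a_4\end{matrix};1\right). \]
The orthogonality relations \cite[(9.1.2), (9.1.3)]{KLS} for these polynomials read
\[ \int Tr_n\,Tr_l\d\mu=\delta_{nl}\,\frac{\G(n+a_2+a_3)\G(n+a_2+a_4)}{\G(n+a_1+a_3)\G(n+a_1+a_4)}\int r_n^2\d\tau . \]
The quotient of Gamma functions equals $w_{\s,\al}(n+\nu)/\Psi(\al)$, which gives the first formula.
\end{proof}

\section{Proof of Optimality}\label{s:optimality}

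We fix $b>0$ and show that \eqref{e:w1} and \eqref{e:w2} are optimal for $q$. The letter $C$ denotes constants which depend only on $\s$ and $b$, and $\langle\cdot,\cdot\rangle$ is the unweighted pairing.

Let $J=U^{-1}t^2U$ on $\ell^2(\N_0,W)$. This operator is non-negative and has $C_c(\N_0)$ as a core. By \eqref{e:rec}, it is tridiagonal with strictly negative entries next to the diagonal. By the first Beurling--Deny criterion \cite[Theorem~XIII.50]{RS}, the resolvents $(J+s)^{-1}$, $s>0$, preserve positivity. Their entries are even strictly positive, since a zero of $(J+s)^{-1}1_l$ would propagate to the neighboring sites. By the resolvent identity, the entries increase as $s\downarrow0$.

The Green's function of $q$ is
\[ G(k,l)=\frac1{W(k)W(l)}\int\frac{P_kP_l}M\d\rho . \]
We write $Gh(k)=\sum_lG(k,l)h(l)$. Note that $\rho/M$ has a bounded density for every $\s$.

\begin{pro}\label{p:pos}
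We have $G(k,l)>0$ for all $k,l$. If $e,e'\in\ell^2(\N_0,W)$ are non-negative and $Ue$, $Ue'$ are bounded, then
\[ G(We)=(Ue/M)^\vee,\qquad\langle We',G(We)\rangle=\int\frac{Ue\,Ue'}M\d\rho . \]
\end{pro}

\begin{proof}
Let $\s\notin\frac12+\N_0$. By \eqref{e:prod}, $c_\s/M$ is the product of the factors
\[ \frac{x_l^2}{y_l^2}+\Big(1-\frac{x_l^2}{y_l^2}\Big)\frac{x_l^2}{t^2+x_l^2}\in(0,1]. \]
Each factor defines an operator with strictly positive entries, and the partial products converge strongly. The product over $l\ge1$ is thus positivity preserving, and it is injective. Applying the factor with $l=0$ shows that the bounded operator $U^{-1}M^{-1}U$ has strictly positive entries. These are $G(k,l)W(l)$, and the formulas follow.

Let $\s\in\frac12+\N_0$, so that $a\in\N$ and $M=t\tanh(\pi t/2)\prod_{n=1}^{a-1}(t^2+n^2)$. The partial fraction expansion of $\coth$ gives
\begin{equation}\label{e:pf}
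\frac\gamma M=D_{a-1}\Big(\frac1{t^2}+\sum_{l\ge1}\frac2{t^2+4l^2}\Big),\qquad D_j=\prod_{n=1}^j\frac{n^2}{t^2+n^2},\quad\gamma=\frac{\pi\G(a)^2}2 .
\end{equation}
Replacing $1/t^2$ by $1/(t^2+s)$, we obtain bounded operators whose entries are strictly positive and increase as $s\downarrow0$. The claims follow by monotone convergence in the sums and dominated convergence in the integrals.
\end{proof}

\begin{thm}\label{t:generic}
For $\s\notin\frac12+\N_0$, the weight \eqref{e:w1} is optimal for $q$.
\end{thm}

\begin{proof}
Put $N=M-c_\s$. Near $0$, both $N$ and the density of $\rho$ are $\asymp t^2$. Therefore,
\[ I=\int\frac{\d\rho}N<\infty,\qquad\int\frac{\d\rho}{N^2}=\infty . \]
For $u\in C_c(\N_0)$, we have $\int Uu\d\rho=W(0)u(0)$. With $\lambda(u)=W(0)u(0)/I$, expanding the square shows
\begin{equation}\label{e:square}
(q-w)(u)=\int\Big(Uu-\frac{\lambda(u)}N\Big)^2N\d\rho .
\end{equation}
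So $w$ is a Hardy weight. A minimizer $u$ would satisfy $Uu=\lambda(u)/N$. Since $Uu\in L^2(\rho)$ and $1/N\notin L^2(\rho)$, this gives $u=0$. Hence there is no minimizer.

For criticality, choose $u_n\in C_c(\N_0)$ with $Uu_n\to1/N$ in $L^2(N\rho)$. As $P_k/N\in L^2(N\rho)$, the $u_n$ converge pointwise to $\psi=(1/N)^\vee$. In particular, $\lambda(u_n)\to1$, so $(q-w)(u_n)\to0$ by \eqref{e:square}. By Proposition~\ref{p:pos} and dominated convergence,
\[ \psi=\sum_{n\ge1}c_\s^{n-1}(U^{-1}M^{-1}U)^n1_0>0 . \]
If $w'\ge w$ is a Hardy weight, then $(w'-w)(k)\,u_n(k)^2\le(q-w)(u_n)\to0$ for every $k$. Thus $w'=w$.
\end{proof}

For half-integers, we use the following form of the ground state method. It needs positivity of $G$ only.

\begin{pro}\label{p:crit}
Let $f>0$ be such that $g=Gf$ is finite. Then $w=f/g$ is a Hardy weight for $q$. It has no minimizer if $\sum fg=\infty$. It is critical if there are $h_n\ge0$ with $h_n\to f$ pointwise, $\sum h_n^2/w<\infty$ and
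\[ \sum h_n^2/w-\langle h_n,Gh_n\rangle\to0 . \]
\end{pro}

\begin{proof}
Let $h\in C_c(\N_0)$ and $F=U(h/W)$. Then $\langle h,u\rangle=\int F\,Uu\d\rho$ and $\langle h,Gh\rangle=\int F^2M^{-1}\d\rho$. By density of the polynomials in $L^2(M\rho)$,
\begin{equation}\label{e:dual}
\langle h,Gh\rangle=\sup_{u\in C_c(\N_0)}\big(2\langle h,u\rangle-q(u)\big).
\end{equation}
For $u\in C_c(\N_0)$ and $h=wu$, this yields
\begin{align*}
(q-w)(u)&\ge\sum h^2/w-\langle h,Gh\rangle\\
&=\frac12\sum_{k,l}G(k,l)f(k)f(l)\Big(\frac{u(k)}{g(k)}-\frac{u(l)}{g(l)}\Big)^2 .
\end{align*}
So $w$ is a Hardy weight and every minimizer is a multiple of $g$. This is impossible if $\sum wg^2=\sum fg=\infty$.

Let $w'\ge w$ be a Hardy weight. By \eqref{e:dual}, $\langle h,Gh\rangle\le\sum h^2/w'$ for $h\in C_c(\N_0)$. By monotone convergence, the same holds for all $h\ge0$. Hence
\[ \sum h_n^2\Big(\frac1w-\frac1{w'}\Big)\le\sum h_n^2/w-\langle h_n,Gh_n\rangle\to0, \]
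and $w'=w$ follows.
\end{proof}

The idea of testing criticality with an explicit one-parameter family of faster decaying functions is taken from \cite{HKP1}.

\begin{thm}\label{t:half}
For $\s\in\frac12+\N_0$, the function \eqref{e:w2} is strictly positive and an optimal Hardy weight for $q$. With $L=\log(k+2)$, it satisfies
\[ w(k)=\frac{\gamma W(k)}{4L^2}\big(1+O(L^{-1/2})\big). \]
\end{thm}

\begin{proof}
\emph{Step 1: An explicit family.} For $\be\ge0$, let $F_\be=|\G(\be+it)|^2$ and $e_\be=F_\be^\vee$. We have $(t^2+\be^2)F_\be=F_{\be+1}$, and so $F_\be\le1/(t^2+\be^2)$ for $\be\le1$. For $\be>0$, formulas \eqref{e:wilson} and \eqref{e:Uv} show that
\[ \int F_\be\,Uu\d\rho=\frac{\G(\frac12+\be)\G(b+\be)}{N_0}\int_0^1\hat u(s)(1-s)^{a+\be-1}s^{b-1/2}\d s \]
holds for $u=v_j$, and hence for all $u\in C_c(\N_0)$. Taking $u=1_k$, we get
\[ W(k)e_\be(k)=\frac{\G(\frac12+\be)\G(b+\be)}{N_0}B(k+b+\tfrac12,a+\be)>0, \]
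which extends to $\be=0$ by continuity. Thus $\partial_\be\log e_\be(k)=-L+O(1)$, uniformly in $k\in\N_0$ and $\be\in[0,2]$. With the same uniformity,
\begin{equation}\label{e:ebeta}
e_\be=e_0\exp(-\be L+O(\be)),\qquad W(k)e_0(k)^2\asymp\frac1{k+1}.
\end{equation}
Define
\[ f=\int_0^{1/2}\be^{1/2}We_\be\d\be,\qquad g=Gf. \]
We have $\Phi(t)\le Ct^{-1/2}$. By Proposition~\ref{p:pos} and Fubini's theorem, $f=W\Phi^\vee$ and $g=(\Phi/M)^\vee$. So $f$ and $g$ are finite and strictly positive, and $f/g$ is the function \eqref{e:w2}.

\emph{Step 2: Asymptotics.} Let $0<\be\le1/2$. We write $J^{-1}$ for the pointwise limit of $(J+s)^{-1}$ as $s\downarrow0$. It preserves inequalities, and $J^{-1}e_\eta=(F_\eta/t^2)^\vee$ for $\eta>0$. Hence
\[ J^{-1}e_1=e_0,\qquad\eta^2J^{-1}e_\eta=J^{-1}e_{\eta+1}-e_\eta . \]
As $e_{7/4}\le Ce_1$, the choice $\eta=3/4$ gives $J^{-1}e_{3/4}\le Ce_0$. By Step 1,
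\[ |e_{1+\be}-e_1|\le C\be Le^{-L}e_0\le C\be e_{3/4}, \]
so that $J^{-1}e_{1+\be}=e_0(1+O(\be))$. Together with \eqref{e:ebeta}, this shows
\[ J^{-1}e_\be=e_0\Big(\frac{1-e^{-\be L}}{\be^2}+O\Big(\frac1\be\Big)\Big). \]

Next, $D_{j-1}-D_j=t^2D_{j-1}/(t^2+j^2)$, so \eqref{e:pf} can be written as
\[ \frac\gamma M=\frac1{t^2}+S,\qquad S=D_{a-1}\sum_{l\ge1}\frac2{t^2+4l^2}-\sum_{j=1}^{a-1}\frac{D_{j-1}}{t^2+j^2}. \]
For $s\ge1$, we have $(J+s)e_\be=e_{\be+1}+(s-\be^2)e_\be$, and therefore
\[ 0\le(J+s)^{-1}e_\be\le\frac{e_\be}{s-1/4}. \]
Applying this to each term of $S$ gives $|(SF_\be)^\vee|\le Ce_\be\le Ce_0$. Consequently,
\[ \gamma\,G(We_\be)=e_0\Big(\frac{1-e^{-\be L}}{\be^2}+O\Big(\frac1\be\Big)\Big). \]
We integrate this formula and \eqref{e:ebeta} against $\be^{1/2}\d\be$ over $(0,1/2)$ and obtain
\[ \gamma g=e_0\big(2\sqrt{\pi L}+O(1)\big),\qquad f=We_0\Big(\frac{\sqrt\pi}{2L^{3/2}}+O(L^{-5/2})\Big). \]
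This proves the asymptotics of $w$. It also shows $f(k)g(k)\asymp1/(k\log k)$ for large $k$. By Proposition~\ref{p:crit}, $w$ is a Hardy weight without a minimizer.

\emph{Step 3: Criticality.} For $\eps>0$, let
\[ h_\eps=\int_0^{1/2}\be^{1/2+\eps}We_\be\d\be. \]
Then $h_\eps\to f$ pointwise as $\eps\to0$. The Cauchy--Schwarz inequality gives $h_\eps^2\le fh_{2\eps}$, and hence $\sum h_\eps^2/w\le\langle h_{2\eps},Gf\rangle$. By Proposition~\ref{p:pos}, for $0<\be,\eta\le1/2$,
\begin{align*}
E(\be,\eta)&:=\sqrt{\be\eta}\,\langle We_\be,G(We_\eta)\rangle\\
&\le C\sqrt{\be\eta}\int_0^\infty\frac{\d t}{(t^2+\be^2)(t^2+\eta^2)}\le\frac C{\sqrt{\be\eta}\,(\be+\eta)} .
\end{align*}
In particular, $\langle h_{2\eps},Gf\rangle\le C\int_0^{1/2}\be^{2\eps-1}\d\be<\infty$. Using the symmetry of $E$ and substituting $\eta=s\be$, we find
\begin{align*}
0\le\sum h_\eps^2/w-\langle h_\eps,Gh_\eps\rangle
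&\le\frac12\int_0^{1/2}\!\!\int_0^{1/2}(\be^\eps-\eta^\eps)^2E(\be,\eta)\d\eta\d\be\\
&\le C\int_0^1\be^{2\eps-1}\d\be\int_0^1\frac{(1-s^\eps)^2}{\sqrt s}\d s\le C\eps,
\end{align*}
where the last step uses $1-s^\eps\le\eps|\log s|$. So $w$ is critical by Proposition~\ref{p:crit}.
\end{proof}

We are now ready to prove the results of Section~\ref{s:setup}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (b) follows from Proposition~\ref{p:red} and Theorems~\ref{t:generic} and~\ref{t:half}.

For (a), let $m=|K|$. Assume first that $m>\s-\frac12$ and let $x\notin K$. By Lagrange interpolation, there is $h$ supported on $K\cup\{x\}$ with $h(x)=1$ which annihilates the polynomials of degree less than $m$. Then $\hat h=O(|\theta|^m)$, and for $\ph\in C_c(\Z\setminus K)$,
\[ \ph(x)^2=\langle\ph,h\rangle^2\le Q(\ph)\,\frac1{2\pi}\int_{-\pi}^\pi\frac{|\hat h|^2}{|1-z|^{2\s}}\d\theta . \]
The integral is finite, so a positive multiple of $1_x$ is a Hardy weight.

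Now assume $m\le\s-\frac12$. Let $p(x)=\prod_{y\in K}(x-y)$, choose $\chi\in C_c^\infty((1,2))$ with integral $1$, and put
\[ \ph_j(x)=p(x)\int\chi(\xi)\cos(2^{-j}\xi x)\d\xi,\qquad j\in\N. \]
These functions decay rapidly, vanish on $K$ and converge pointwise to $p$. The function $\hat\ph_j$ is supported in $2^{-j}<|\theta|<2^{1-j}$ and is $O(2^{j(m+1)})$. Hence $Q(\ph_j)=O(2^{j(2m+1-2\s)})$ stays bounded. As the supports are disjoint, the averages $n^{-1}\sum_{j=n+1}^{2n}\ph_j$ have energy $O(1/n)$, and they still converge to $p$. Any Hardy inequality extends to $\ell^2(\Z\setminus K)$ because $\D^\s$ is bounded. A Hardy weight would thus vanish wherever $p\ne0$, that is, on all of $\Z\setminus K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
Let $b=m+\frac12-\s$ and $0<b'\le b$. Clearly $H_b\le H_{b'}$. We apply \eqref{e:q} with the parameter $b'$ and use $M\ge c_\s$. This gives $q\ge c_\s W'$, where $W'$ is the weight $W$ for the parameter $b'$. Letting $b'\to0$, we obtain
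\[ q(u)\ge c_\s\sum_k\frac{4^\s\G(2k+1)}{\G(2k+1+2\s)}u(k)^2 . \]
The limiting weight is, up to the factor $1-|\sin\pi\s|$, that of \cite{SW1}.

We claim that for $y,s>0$,
\[ \frac{\G(y+s)}{\G(y)}\le\Big(y+\frac{\max\{s-1,0\}}2\Big)^s . \]
For $s\le1$, this is the log-convexity of $\G$. For $s\ge1$, let $R(y)$ be the quotient of the left and the right hand side. Then $R(y)\to1$ as $y\to\infty$, and
\[ \log\frac{R(y+1)}{R(y)}=2\operatorname{artanh}\frac s{2y+s}-2s\operatorname{artanh}\frac1{2y+s}\ge0 \]
by convexity. So $R\le1$, as claimed.

With $y=2k+1$, $s=2\s$ and $m\ge\max\{\s-\frac12,0\}$, we conclude that $q$ dominates $c_\s(k+\frac{m+1}2)^{-2\s}$. Proposition~\ref{p:red} now yields the inequality, which is trivial if $c_\s=0$. A larger constant would contradict the optimality near infinity of the weight in Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spec}]
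Both forms split into an even and an odd part. The polynomials in $t^2$ are dense in $L^2((1+M_\pm(2t))\mu)$. So Proposition~\ref{p:CR} identifies the two parts of $L_{w_{\s,\al}}$ with the multiplications by $M_\pm(2t)/\Psi(\al)$ on $L^2(\mu)$.

On $(0,\infty)$, the measure $\mu$ is equivalent to Lebesgue measure. It has an atom exactly if $\nu=0$ and $\al<\al_0$. At this atom,
\[ M_+(2i\delta)=4^\s\frac{\G(a_1+\delta)\G(a_1-\delta)}{\G(a_2+\delta)\G(a_2-\delta)}=\Psi(\al), \]
which gives the eigenvalue $1$. This proves the unitary equivalence.

The functions $M_\pm$ are real analytic and increase strictly from $M_\pm(0)$ to $\infty$, and $M_+(0)=c_\s=\Psi(\al_0)$. This gives (a).

For (b), note that $0<2|\delta|<\frac12-\s=x_0$. So \eqref{e:prod} at $t=2i\delta$ shows $\Psi(\al)<c_\s$. The eigenvalue $1$ is simple with eigenfunction $\psi_\al$, and the rest of the spectrum is $[c_\s/\Psi(\al),\infty)$. The inequality and its sharpness follow from the spectral theorem.
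\end{proof}

\begin{rem}
By translation, Theorem~\ref{t:main}(b) and Theorem~\ref{t:power} apply to any block of consecutive integers. For other finite sets $K$, Theorem~\ref{t:main}(a) decides whether a Hardy weight exists, but we do not construct an optimal one.
\end{rem}

\end{document}
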